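\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[The trace of the $\beta$-Jacobi ensemble]{Inclusion--exclusion for the distribution of the trace of the $\beta$-Jacobi ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The trace of the $\beta$-Jacobi ensemble is Pillai's statistic in multivariate analysis and the conductance in quantum
transport. For non-negative integer values of $\beta$ and of the Jacobi parameter $b$, Forrester and Kumar wrote its density
as an explicit combination of Frobenius solutions of a matrix differential equation. We give a short proof of their
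theorem. The combination follows, for both parities of $\beta$ at once, from expanding a finite product whose first
factor is zero. The differential equation follows, already in tridiagonal form, from one integration by parts. The same
product gives the exact degrees in the polynomial case, where one family of parameters requires a correction to the
original statement. With signs replaced by phases, it also extends the theorem to real $b$ and $\beta$.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}
The $\beta$-Jacobi ensemble is the probability distribution on $(0,1)^N$ with density $w(x)/S_N(a,b,\beta)$, where
\begin{equation}\label{w}
w(x) = \prod_{l=1}^N x_l^a |1 - x_l|^b \, \Delta(x)^\beta, \qquad \Delta(x) = \prod_{1 \le j < k \le N} |x_k - x_j|,
\end{equation}
and $a,b > -1$, $\beta \ge 0$. We will use (\ref{w}) on all of $(0,\infty)^N$. The trace $\Tr x = x_1 + \cdots + x_N$ has the density
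\begin{equation}\label{P}
P(t) = \frac{1}{S_N(a,b,\beta)} \int_{(0,1)^N} \delta(t - \Tr x) \, w(x) \, dx, \qquad 0 < t < N,
\end{equation}
in which the delta function stands for integration over the hyperplane $\Tr x = t$ with respect to $dx_1 \cdots dx_{N-1}$.

For $\beta = 1$ this is the null density of Pillai's test statistic \cite{Pi55}, and for $\beta = 1,2,4$ with $b=0$ it is the
density of the conductance of a chaotic cavity \cite{Be97}. Davis \cite{Da70} found a matrix differential equation for the case
$\beta = 1$, with singular points at the integers. He left open the connection problem, which asks for the combination of local solutions
that equals $P(t)$. For $b=0$, exact evaluations have been obtained from determinants and Pfaffians \cite{KP10}, and from
recurrences for the largest eigenvalue of the Laguerre ensemble \cite{FK19,FK24}. The connection problem was solved by
Forrester and Kumar \cite{FK22} for all non-negative integers $b$ and $\beta$. Our purpose is to give a simpler proof of their result.

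For $p = 0,\dots,N$ put
\begin{equation}\label{AB}
A_p = (a+1)(N-p) + \beta \binom{N-p}{2}, \qquad B_p = (b+1)p + \beta \binom{p}{2}, \qquad \gamma_p = A_p + B_p - 1,
\end{equation}
so that $\gamma_p > -1$, and
\begin{equation}\label{K}
K_p = \frac{W_{b,\beta,p} \, W_{a,\beta,N-p}}{\Gamma(\gamma_p + 1)}, \qquad
W_{c,\beta,n} = \int_{(0,\infty)^n} \prod_{l=1}^n y_l^c e^{-y_l} \, \Delta(y)^\beta \, dy, \qquad W_{c,\beta,0} = 1.
\end{equation}
These constants are explicit by Selberg's integral \cite{Se44} and its Laguerre limit \cite[Prop.~4.7.3]{Fo10}:
\begin{align*}
W_{c,\beta,n} & = \prod_{j=0}^{n-1} \frac{\Gamma(c+1+j\beta/2)\, \Gamma(1+(j+1)\beta/2)}{\Gamma(1+\beta/2)}, \\
S_N(a,b,\beta) & = W_{a,\beta,N} \prod_{j=0}^{N-1} \frac{\Gamma(b+1+j\beta/2)}{\Gamma(a+b+2+(N+j-1)\beta/2)}.
\end{align*}
Neither evaluation is needed in the proofs. We write $\chi_E$ for the indicator of a condition $E$.

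The theorem of Forrester and Kumar is \cite[Prop.~1.3]{FK22}; here and below we refer to the arXiv version of that paper.
We state it in two parts. The first solves the connection problem.

\begin{proposition}\label{P1}
Let $a > -1$, let $b$ and $\beta$ be non-negative integers, and put $\xi_p = (-1)^{B_p}$. For $0 < t < N$,
\begin{equation}\label{main}
P(t) = \frac{1}{S_N(a,b,\beta)} \sum_{p=0}^{N-1} \xi_p \binom{N}{p} K_p \, \chi_{t > p} \, (t-p)^{\gamma_p} F_N^{(p)}(t-p),
\end{equation}
where each $F_N^{(p)}$ is analytic in $\mathbb C \setminus (-\infty,-1]$ and $F_N^{(p)}(0) = 1$.

If $a$ too is a non-negative integer, then $F_N^{(p)}$ is a polynomial of degree at most
\begin{equation}\label{d}
d_p = ap + b(N-p) + \beta p (N-p).
\end{equation}
The degree is exactly $d_p$ unless $\beta$ and $p$ are odd and $N$ is even, in which case it is $d_p - (a+b+1)$.
\end{proposition}

In \cite{FK22} the degree is given as $d_p$ in all cases, and in the exceptional case this has to be read as an upper bound.
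For example, $N=2$, $a=b=0$, $\beta=1$ gives $P(t) = \frac{3}{2} t^2 - 6(t-1)\chi_{t>1}$, so that $F_2^{(1)} = 1$ while $d_1 = 1$.

The second part computes the functions $F_N^{(p)}$ from a matrix differential equation. We write the equation row by row,
omitting any term with a component index outside $0,\dots,N$.

\begin{proposition}\label{P2}
Let $0 \le p \le N-1$ and $s = t-p$. The system
\begin{equation}\label{ode}
(t - j) \frac{d}{dt} G_j = \gamma_j G_j - A_{j-1} G_{j-1} - B_{j+1} G_{j+1} \qquad (j = 0,\dots,N)
\end{equation}
has exactly one solution on $0<s<1$ of the form $G_j = s^{\gamma_p} \sum_{l \ge 0} g_{j,l} s^l$ with $g_{j,0} = \delta_{j,p}$.
Its coefficients are found successively, for $l = 1,2,\dots$, from
\begin{align}
(p-j)(\gamma_p + l) \, g_{j,l} & = (\gamma_j - \gamma_p - l + 1) g_{j,l-1} - A_{j-1} g_{j-1,l-1} - B_{j+1} g_{j+1,l-1}
\quad (j \ne p), \label{r1} \\
l \, g_{p,l} & = - A_{p-1} g_{p-1,l} - B_{p+1} g_{p+1,l}, \label{r2}
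\end{align}
and for $|s| < 1$ we have
\begin{equation}\label{Fs}
F_N^{(p)}(s) = \sum_{l \ge 0} (g_{0,l} + \cdots + g_{N,l}) s^l .
\end{equation}
\end{proposition}

The proof of (\ref{main}) in \cite{FK22} begins by splitting each range of integration, which settles the case of even $\beta$.
For odd $\beta$ the resulting terms are not analytic, and a second argument is used to find the singular part of $P(t)$ at each integer.
The differential equation is obtained there from a recurrence for Selberg correlation integrals \cite{Fo93}, by way of a confluent limit,
an inverse Laplace transform, and a change of basis that requires three binomial summations.

In Section \ref{S2} we replace the two arguments for (\ref{main}) by one pointwise identity for the integrand. In Section \ref{S3} we
replace the derivation of the differential equation by one integration by parts. Section \ref{S4} is not needed for either proposition.
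It shows that the same proof applies to all real parameters, a case which is left open in \cite{FK22} and which we have not found treated elsewhere.

\begin{proposition}\label{P3}
Let $a,b > -1$ and $\beta \ge 0$ be real. The series (\ref{Fs}) continues analytically to
$\mathbb C \setminus \big( (-\infty,-1] \cup [1,\infty) \big)$. Formula (\ref{main}) holds for almost all $t \in (0,N)$, with
$\xi_p = e^{\pi \ii B_p}$ and with $F_N^{(p)}(t-p)$ understood as $\lim_{\epsilon \to 0^+} F_N^{(p)}(t-p-\ii \epsilon)$.
\end{proposition}

Several of the ingredients come from earlier work. The substitution (\ref{sub}), the integral (\ref{F}) and its normalisation are from
\cite[\S 3.2]{FK22}, and (\ref{ode}) is the system of \cite{FK22} with $b$ shifted by one (Remark \ref{R}). The identity (\ref{qb}) is the
classical finite $q$-binomial theorem, written in terms of inversions. For $\beta = 0$ our use of it is the usual inclusion--exclusion for
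slices of a cube, an instance of the cone decompositions of Varchenko \cite{Va87} and Lawrence \cite{La91}. Keeping track of the phases produced by
reordering the variables of a Selberg integrand goes back to Dotsenko and Fateev \cite{DF85}, and connection problems for related
Selberg type integrals are solved in \cite{Mi07,FR12}. The integration by parts follows the method of Aomoto \cite{Ao87}, applied to a basis
which, up to normalisation and a common factor, appears in Mimachi \cite[\S 1.2]{Mi07}.

\section{The distribution of the trace}\label{S2}
\subsection{An inclusion--exclusion identity}
Let $x_1,\dots,x_N$ be positive, distinct and different from $1$. This excludes only a null set of each hyperplane $\Tr x = t$, $0<t<N$. Put
\[
M = \{ i : x_i > 1 \}, \qquad m = |M|, \qquad n(I) = \# \{ (i,j) : i \in I, \ j \notin I, \ x_i < x_j \} \quad (I \subseteq M).
\]

\begin{proposition}\label{Pq}
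For any numbers $z$ and $q$,
\begin{equation}\label{qb}
\sum_{I \subseteq M} z^{|I|} q^{\binom{|I|}{2} + n(I)} = \prod_{k=0}^{m-1} (1 + z q^k).
\end{equation}
In particular, for $z = -1$ the sum equals $\chi_{m=0}$.
\end{proposition}

\begin{proof}
Let $r_i$ be the number of coordinates larger than $x_i$. As $i$ runs through $M$, $r_i$ runs through $0,\dots,m-1$. Also
$\sum_{i \in I} r_i = \binom{|I|}{2} + n(I)$, according to whether the larger coordinate has its index in $I$ or not.
So both sides equal $\prod_{i \in M} (1 + z q^{r_i})$. For $z=-1$ and $m \ge 1$, the factor $k=0$ vanishes.
\end{proof}

\subsection{Proof of the expansion in Proposition \ref{P1}}\label{S2b}
Take $z=-1$ and $q = (-1)^\beta$ in (\ref{qb}), and multiply by $(-1)^{bm} w(x)$. This gives
\begin{equation}\label{key}
\chi_{x \in (0,1)^N} \, w(x) = \sum_{I \subseteq \{1,\dots,N\}} \xi_{|I|} \, w_I(x), \qquad
w_I(x) := \chi_{I \subseteq M} \, (-1)^{b(m - |I|) + \beta n(I)} w(x).
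\end{equation}
The sign in $w_I$ is exactly the one that turns $|1-x_j|^b$ into $(1-x_j)^b$ for $j \notin I$, and $|x_i - x_j|^\beta$ into
$(x_i - x_j)^\beta$ for $i \in I$, $j \notin I$.

Now integrate (\ref{key}) against $\delta(t - \Tr x)$. By symmetry all $\binom{N}{p}$ subsets of size $p$ contribute equally, so
we may take $I = \{1,\dots,p\}$. The domain is then $x_1,\dots,x_p > 1$, $x_{p+1},\dots,x_N > 0$. It meets the hyperplane only if
$s = t-p > 0$, so that $p = N$ does not occur. For $s>0$ substitute
\begin{equation}\label{sub}
x = v_p + s y, \qquad v_p = (\underbrace{1,\dots,1}_{p},0,\dots,0),
\end{equation}
where $y$ ranges over the simplex $y_l > 0$, $\Tr y = 1$. The Jacobian is $s^{N-1}$, and
\begin{equation}\label{fac}
w_{\{1,\dots,p\}}(v_p + sy) = s^{\gamma_p - N + 1} \, \omega_p(y) \, R_p(s,y),
\end{equation}
with
\begin{align*}
\omega_p(y) & = \prod_{i \le p} y_i^b \prod_{j > p} y_j^a \; \Delta(y_1,\dots,y_p)^\beta \, \Delta(y_{p+1},\dots,y_N)^\beta, \\
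R_p(s,y) & = \prod_{i \le p} (1 + s y_i)^a \prod_{j > p} (1 - s y_j)^b \prod_{i \le p < j} \big( 1 + s(y_i - y_j) \big)^\beta .
\end{align*}
Since $\omega_p$ is homogeneous of degree $\gamma_p - N + 1$,
\[
W_{b,\beta,p} W_{a,\beta,N-p} = \int_{(0,\infty)^N} e^{-\Tr y} \omega_p(y) \, dy
= \Gamma(\gamma_p + 1) \int_{(0,\infty)^N} \delta(1 - \Tr y) \, \omega_p(y) \, dy .
\]
Thus $\omega_p/K_p$ is a probability density on the simplex. Denoting the average with respect to it by $\langle \cdot \rangle_p$, we have obtained
(\ref{main}) with
\begin{equation}\label{F}
F_N^{(p)}(s) = \langle R_p(s,y) \rangle_p .
\end{equation}
The function $R_p$ is analytic in $s \in \mathbb C \setminus (-\infty,-1]$, is bounded uniformly in $y$ on compact subsets of this region, and equals $1$
at $s=0$. If $a$ is a non-negative integer it is a polynomial in $s$ of degree at most $d_p$. The average (\ref{F}) inherits these properties. \hfill $\square$

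\subsection{The exact degree}
It remains to prove the last sentence of Proposition \ref{P1}. Let $a,b,\beta$ be non-negative integers, fix $p \le N-1$, and let $\kappa_m$
be the coefficient of $z^p$ in (\ref{qb}) with $q = (-1)^\beta$. The product there is $(1+z)^m$ for even $\beta$. For odd $\beta$ it is
$(1-z^2)^{m/2}$ or $(1+z)(1-z^2)^{(m-1)/2}$, according to the parity of $m$. Hence for $m \ge p$ we have $\kappa_m = 0$ precisely when
$\beta$ and $p$ are odd and $m$ is even. Summing $w_I$ over $|I| = p$ and using (\ref{fac}) gives, for all $t > N$,
\begin{equation}\label{large}
\binom{N}{p} K_p \, (t-p)^{\gamma_p} F_N^{(p)}(t-p) = \pm \int_{(0,\infty)^N} \delta(t - \Tr x) \, (-1)^{bm} \kappa_m \, w(x) \, dx ,
\end{equation}
where the sign does not depend on $t$. We find the degree from the growth of the right hand side as $t \to \infty$.

Put $x = ty$. Then $m \to N$, and since $\gamma_p + d_p = N-1 + (a+b)N + \beta \binom{N}{2}$, bounded convergence shows that
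the integral divided by $t^{\gamma_p + d_p}$ tends to
\[
\pm \kappa_N \int_{(0,\infty)^N} \delta(1 - \Tr y) \prod_{l=1}^N y_l^{a+b} \, \Delta(y)^\beta \, dy .
\]
So the degree is $d_p$ whenever $\kappa_N \ne 0$.

In the exceptional case $\kappa_N = 0$ and $\kappa_{N-1} \ne 0$. The integrand in (\ref{large}) then vanishes unless the smallest
coordinate, $u$ say, is less than $1$. Write the other coordinates as $(t-u) y_l$, $l = 1,\dots,N-1$. Now $m \to N-1$, and the integral divided by
$t^{\gamma_p + d_p - (a+b+1)}$ tends to
\[
\pm N \kappa_{N-1} \int_0^1 u^a (1-u)^b \, du \int_{(0,\infty)^{N-1}} \delta(1 - \Tr y) \prod_{l=1}^{N-1} y_l^{a+b+\beta} \, \Delta(y)^\beta \, dy \ne 0 .
\]
This completes the proof of Proposition \ref{P1}. \hfill $\square$

\section{The differential-difference system}\label{S3}
\subsection{Two algebraic identities}
Nothing in the proofs of this section requires $b$ or $\beta$ to be an integer. Define polynomials $\phi_0,\dots,\phi_N$ by
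\[
\Phi := \prod_{l=1}^N (1 - x_l + z x_l) = \sum_{j=0}^N \phi_j(x) z^j .
\]
Thus $\phi_j$ is the sum of all products in which $j$ of the variables contribute a factor $x_l$ and the others a factor $1-x_l$. In particular
\begin{equation}\label{phi}
\phi_0 + \cdots + \phi_N = 1, \qquad \phi_j(v_p) = \delta_{j,p}.
\end{equation}
Let $\Phi_i$ and $\Phi_{ik}$ denote $\Phi$ with the factors of the indicated indices removed, and put $V_i = x_i(1-x_i) \Phi_i$. Since
$(1-z) V_i = x_i \Phi - z x_i \Phi_i$ and $\sum_i x_i \Phi_i = \partial \Phi/\partial z$, our first identity is
\begin{equation}\label{i1}
(1-z) \sum_{i=1}^N V_i = \sum_{j=0}^N (\Tr x - j) \, \phi_j z^j .
\end{equation}
Next, $(V_i - V_k)/(x_i - x_k) = \big( (1-x_i)(1-x_k) - z x_i x_k \big) \Phi_{ik}$. Logarithmic differentiation of (\ref{w}) therefore gives the second,
\begin{align}\label{i2}
\frac{1}{w} \sum_{i=1}^N \frac{\partial (w V_i)}{\partial x_i}
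& = \sum_{i} \big( (a+1)(1-x_i) - (b+1) x_i \big) \Phi_i
+ \beta \sum_{i<k} \big( (1-x_i)(1-x_k) - z x_i x_k \big) \Phi_{ik} \nonumber \\
& = \sum_{j=0}^{N-1} ( A_j \phi_j - B_{j+1} \phi_{j+1} ) z^j .
\end{align}
For the last step, count the ways of singling out one or two factors of a product. This shows that the coefficients of $z^j$ in
\[
\sum_i (1-x_i) \Phi_i, \qquad \sum_i x_i \Phi_i, \qquad \sum_{i<k} (1-x_i)(1-x_k) \Phi_{ik}, \qquad \sum_{i<k} z x_i x_k \Phi_{ik}
\]
are $(N-j) \phi_j$, $(j+1) \phi_{j+1}$, $\binom{N-j}{2} \phi_j$ and $\binom{j+1}{2} \phi_{j+1}$ respectively.

\subsection{Proof of Proposition \ref{P2}}
Let $\Omega = (1,\infty)^p \times (0,1)^{N-p}$. For $0 < s < 1$ the substitution (\ref{sub}) maps the simplex onto the slice $\Tr x = t$ of $\Omega$,
and $w_{\{1,\dots,p\}} = w$ there. So by (\ref{fac})
\begin{equation}\label{G}
G_j(t) := \frac{1}{K_p} \int_\Omega \delta(t - \Tr x) \, w(x) \phi_j(x) \, dx = s^{\gamma_p} \big\langle R_p(s,y) \, \phi_j(v_p + sy) \big\rangle_p .
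\end{equation}
The averages are analytic for $|s|<1$. By (\ref{phi}) they equal $\delta_{j,p}$ at $s=0$, and their sum over $j$ is $F_N^{(p)}(s)$.
Hence the $G_j$ have the stated form, and (\ref{Fs}) holds for their coefficients.

Let $f$ be smooth with compact support in $(p,p+1)$. As a function of $x_i$, the product $f(\Tr x) w V_i$ is absolutely continuous.
It vanishes for large $x_i$, and also at $x_i = 0$ and $x_i = 1$ because of its factor $x_i^{a+1} |1-x_i|^{b+1}$.
Its derivative in $x_i$ is integrable over $\Omega$, and therefore
\[
(1-z) \sum_{i=1}^N \int_\Omega \frac{\partial}{\partial x_i} \big( f(\Tr x) \, w V_i \big) \, dx = 0 .
\]
By (\ref{i1}), (\ref{i2}) and $A_N = B_0 = 0$, the coefficient of $z^j$ in this equation reads
\[
\int_p^{p+1} \Big( f'(t) (t-j) G_j + f(t) \big( (A_j + B_j) G_j - A_{j-1} G_{j-1} - B_{j+1} G_{j+1} \big) \Big) \, dt = 0 .
\]
Since $f$ is arbitrary and $A_j + B_j - 1 = \gamma_j$, this is (\ref{ode}).

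Finally, insert any series of the stated form in (\ref{ode}) and compare coefficients of $s^{\gamma_p + l - 1}$. The result is (\ref{r1}) for every $j$,
and its case $j = p$, with $l+1$ in place of $l$, is (\ref{r2}). As $\gamma_p + l > 0$ for $l \ge 1$, these equations determine all the
coefficients, which proves uniqueness. \hfill $\square$

\begin{remark}\label{R}
1.~Suppose $b > 0$. Apply the above with $b-1$ in place of $b$, and put $\tilde G_j = G_{N-j} / \binom{N}{j}$. With $\gamma_j$ still referring to
the original $b$, the system (\ref{ode}) becomes
\[
(t - N + j) \tilde G_j' = - j \Big( b + \frac{\beta}{2} (N-j) \Big) \tilde G_{j-1} + (\gamma_{N-j} - N + j) \tilde G_j
- (N-j) \Big( a + 1 + \frac{\beta}{2} j \Big) \tilde G_{j+1},
\]
which is the tridiagonal system of \cite[\S 3.3]{FK22}. The factor $\phi_0 = \prod_l (1-x_l)$ restores the exponent $b$, so the last component
$\tilde G_N$ is a non-zero multiple of $s^{\gamma_p} F_N^{(p)}(s)$. This is the form in which the result appears there. The form (\ref{ode}) has the
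advantage that its integrals also converge in the conductance case $b=0$.

2.~For $N=3$, $a=b=0$, $\beta = 1$ and $p=1$, the recurrence gives
\[
(g_{j,1})_{j=0}^3 = \big( -\tfrac14, -\tfrac34, \tfrac34, 0 \big), \qquad
(g_{j,2})_{j=0}^3 = \big( \tfrac1{10}, \tfrac3{20}, -\tfrac3{10}, \tfrac3{40} \big).
\]
Here $d_1 = 2$, $K_1 = 1/6$ and $S_3(0,0,1) = 1/30$, so the term $p=1$ of (\ref{main}) is $-15 s^3 (1 - s/4 + s^2/40)$. This agrees with
the evaluation of Kumar and Pandey \cite{KP10}, as quoted in \cite[\S 3.2]{FK22}.

3.~In the setting of Proposition \ref{P1} with $a$ not an integer, the series (\ref{Fs}), say $\sum_l f_l s^l$, need not converge beyond $s=1$.
However $F_N^{(p)}$ is analytic for $\operatorname{Re} s > -1$, and $s/(s+2)$ maps this half plane onto the unit disc. Re-expanding in that variable gives
\[
F_N^{(p)}(s) = 1 + \sum_{n \ge 1} \bigg( \sum_{l=1}^n 2^l \binom{n-1}{l-1} f_l \bigg) \Big( \frac{s}{s+2} \Big)^n ,
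\]
which converges for all $s > -1$, and so on the whole range needed in (\ref{main}).
\end{remark}

\section{General parameters and proof of Proposition \ref{P3}}\label{S4}
Define $F_N^{(p)}$ by (\ref{F}), using principal powers in $R_p$. Every factor of $R_p$ is a power of some $1 + su$ with $-1 \le u \le 1$, so
$F_N^{(p)}$ is analytic in the stated region. By Section \ref{S3} its Taylor series is (\ref{Fs}).

Take $z=-1$ and $q = e^{\pi \ii \beta}$ in (\ref{qb}), and multiply by $e^{\pi \ii b m} w(x)$. This gives (\ref{key}) with $\xi_p = e^{\pi \ii B_p}$ and
\[
w_I(x) = \chi_{I \subseteq M} \, e^{\pi \ii ( b(m - |I|) + \beta n(I) )} w(x).
\]
Let $I = \{1,\dots,p\}$, $s>0$ and $x = v_p + sy$. The negative bases in $R_p(s,y)$ are $m-p$ of the numbers $1 - s y_j = 1 - x_j$ and $n(I)$ of
the numbers $1 + s(y_i - y_j) = x_i - x_j$. If $1 + su < 0$ then $u<0$, so the argument of $1 + (s - \ii \epsilon) u$ tends to $\pi$ as
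$\epsilon \to 0^+$. Hence (\ref{fac}) holds with $R_p(s,y)$ replaced by $\lim_{\epsilon \to 0^+} R_p(s - \ii \epsilon,y)$.

The argument of Section \ref{S2b} now applies, provided this limit can be taken outside the average. For $b \ge 0$ it can, because
$R_p(s - \ii \epsilon,y)$ is bounded for $0 < \epsilon < 1$. For $b<0$ it is bounded by a constant times $\prod_{j>p} |1 - s y_j|^b$.
In the variables $x$, the product of this majorant with $\omega_p$ is at most a constant, depending on $s$, times
\[
\prod_{i \le p} (x_i - 1)^b \prod_{j > p} x_j^a |1 - x_j|^b .
\]
This function is integrable over bounded subsets of the domain, and hence, by Fubini's theorem, over the slice $\Tr x = t$ for almost every $t$.
For such $t$ dominated convergence applies. \hfill $\square$

\end{document}
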